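\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\cbar}{\overline{c}}
\newcommand{\lbar}{\overline{\lambda}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Pointwise Weyl Law for QCI Systems]{A Short Proof of the Pointwise Weyl Law for Quantum Completely Integrable Systems}
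\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since H\"ormander's work of 1968, the standard route to sharp asymptotics for a spectral function has been a wave parametrix followed by a Tauberian theorem. Eswarathasan, Greenleaf and Keeler combined this route with a microlocal normal form to obtain a pointwise Weyl law for \emph{quantum completely integrable} (QCI) systems, microlocalized to a region where the moment map has full rank along the cotangent fibers.

We give a short proof of their theorem that uses no normal form, propagator, transport equation or Tauberian theorem. The microlocal cutoff is written as a superposition of WKB functions that solve only the eikonal equations, and the sharp remainder then follows from the Cauchy--Schwarz inequality. The proof also gives the amplitude explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

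\subsection{Pointwise Weyl Laws}
On a closed Riemannian manifold $(M,g)$ of dimension $n$, write $\Pi_\lambda(x,y)$ for the kernel of the spectral projector $\one_{[0,\lambda]}(\sqrt{-\Delta_g})$. For $x$ near $y$, the pointwise Weyl law states that
\begin{equation}\label{e:hormander}
\Pi_\lambda(x,y)=\frac1{(2\pi)^n}\int_{\{\xi\in T^*_yM:\ |\xi|_g\le\lambda\}}e^{i\xi\cdot\exp_y^{-1}(x)}\,d\xi+\cO(\lambda^{n-1}).
\end{equation}
It goes back to Levitan \cite{Lev52}, Avakumovi\'c \cite{Ava56} and H\"ormander \cite{Hor68}, the last of whom treated general elliptic operators. The usual proof \cite[Ch.~4]{Sog17} constructs the wave group for small times, deduces asymptotics for a smoothed projector, and removes the smoothing by a Tauberian argument.

Eswarathasan, Greenleaf and Keeler \cite[Thm.~1]{EGK24} found the analogue of \eqref{e:hormander} for $n$ commuting operators. The purpose of this paper is to prove their theorem by a more direct method.

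\subsection{QCI Systems and the Fiber Rank Condition}
From now on $M$ is a closed $n$-manifold with a smooth positive density $dx$. Kernels are taken with respect to $dx$, and $d\xi$ is the dual measure on $T_x^*M$, so that $dx\,d\xi$ is Liouville measure. We write $\Psi^m(M)$ for the classical pseudodifferential operators of order $m$, and $\sigma$ for the principal symbol.

\begin{defn}
A \emph{QCI system} is a tuple $\Pbar=(P_1,\dots,P_n)$ of commuting self-adjoint elements of $\Psi^1(M)$ such that $\sum P_i^2$ is elliptic and the symbols $p_i=\sigma(P_i)$ have independent differentials on a dense open conic set. Its \emph{moment map} is $\pbar=(p_1,\dots,p_n):T^*M\setminus0\to\R^n\setminus0$.
\end{defn}

\begin{defn}
The system satisfies the \emph{fiber rank $n$ condition} on an open conic set $\tO\subset T^*M\setminus0$ if the matrix $\partial_\xi\pbar$ is invertible at each point of $\tO$. This does not depend on the coordinates chosen on $M$.
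\end{defn}

The $P_i$ can be diagonalized simultaneously on each of the finite-dimensional eigenspaces of $\sum P_i^2$. This gives an orthonormal basis $\{\varphi_j\}$ of smooth functions with
\[
P_i\varphi_j=\lambda_j^{(i)}\varphi_j,\qquad \lbar_j=(\lambda_j^{(1)},\dots,\lambda_j^{(n)})\in\R^n,\qquad |\lbar_j|\to\infty .
\]
The asymptotics of the number of joint eigenvalues $\lbar_j$ in a truncated cone are due to Colin de Verdi\`ere \cite{CdV79}.

\subsection{Setup and main results}
For a bounded set $E\subset\R^n$, let $\Pi_E$ be the orthogonal projector with kernel
\[
\Pi_E(x,y)=\sum_{\lbar_j\in E}\varphi_j(x)\overline{\varphi_j(y)}.
\]
For $\lambda>0$ and $\cbar\in\mathbb S^{n-1}$, put
\[
I(\lambda,\cbar)=\prod_{i=1}^n\big[-|c_i|\lambda,\,|c_i|\lambda\big],\qquad \Pi_{\lambda,\cbar}=\Pi_{I(\lambda,\cbar)} .
\]

\begin{thm}\label{thm:main}
Let $\Pbar$ be a QCI system on $M$ satisfying the fiber rank $n$ condition on $\tO$, and let $(x_0,\xi_0)\in\tO$. There are an open conic neighborhood $\Omega\subset\tO$ of $(x_0,\xi_0)$, with projection $\omega\subset M$, and a real function $S(x,\eta)\in C^\infty(\omega\times\pbar(\Omega))$, homogeneous of degree $1$ in $\eta$, with the following properties.

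\smallskip
\textup{(a)} The map $\kappa(x,\eta)=(x,\nabla_xS(x,\eta))$ is a diffeomorphism of $\omega\times\pbar(\Omega)$ onto $\Omega$, and $\pbar(\kappa(x,\eta))=\eta$. We denote by $J>0$ its Jacobian on the fibers, so that $d\xi=J(x,\eta)\,d\eta$.

\smallskip
\textup{(b)} There is $\Psi\in\Psi^0(M)$, microlocally supported in $\Omega$ and elliptic at $(x_0,\xi_0)$, such that
\begin{equation}\label{e:main}
\Psi\Pi_{\lambda,\cbar}\Psi^*(x,y)=\frac1{(2\pi)^n}\int\limits_{I(\lambda,\cbar)\cap\pbar(\Omega)}e^{i(S(x,\eta)-S(y,\eta))}\beta(x,\eta)\overline{\beta(y,\eta)}\,d\eta+\mathscr R(x,y,\lambda),
\end{equation}
where $|\mathscr R(x,y,\lambda)|\le C\lambda^{n-1}$ for all $x,y\in\omega$, $\lambda\ge1$ and $\cbar\in\mathbb S^{n-1}$. The amplitude is
\[
\beta=J^{1/2}\,(\sigma(\Psi)\circ\kappa).
\]
In particular it is homogeneous of degree $0$, and on the diagonal
\begin{equation}\label{e:diag}
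|\beta(x,\eta)|^2\,d\eta=|\sigma(\Psi)(x,\xi)|^2\,d\xi,\qquad \xi=\nabla_xS(x,\eta).
\end{equation}

\textup{(c)} If $n\ge2$, the conclusions of \textup{(b)} hold for every $\Psi\in\Psi^0(M)$ microlocally supported in $\Omega$, with $C$ depending on $\Psi$.
\end{thm}

\begin{cor}\label{cor:main}
Let $\Psi$ be as in \textup{(b)} or \textup{(c)}. Fix $c>0$ and local coordinates near $\overline\omega$. Uniformly for $\lambda\ge1$ and $x,y\in\omega$ with $|x-y|\le c/\lambda$,
\[
\Psi\Pi_{\lambda,\cbar}\Psi^*(x,y)=\frac1{(2\pi)^n}\int_{\{\xi:\ \pbar(y,\xi)\in I(\lambda,\cbar)\}}e^{i(x-y)\cdot\xi}\,|\sigma(\Psi)(y,\xi)|^2\,d\xi+\cO(\lambda^{n-1}).
\]
\end{cor}

\subsection{Discussion of Theorem \ref{thm:main}}

\subsubsection{Comparison with the original statement}
In \cite[Thm.~1]{EGK24} the amplitude is written as $b(x,\nabla_\eta S(x,\eta);\eta)\,a(\nabla_\eta S(y,\eta),y;\eta)$ for some homogeneous compound symbols $a,b$ of order $0$. Formula \eqref{e:main} has this form, with
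\[
b(x,z;\eta)=\beta(x,\eta),\qquad a(z,y;\eta)=\overline{\beta(y,\eta)} .
\]
Through $\kappa$, both $S$ and $\beta$ may be viewed as functions on $\Omega$. They are constructed on a larger cone, so a homogeneous cutoff extends them smoothly to $\tO$. The original statement also assumes that $d(x,y)$ is small, that $\cbar\in\pbar(\tO)$ has nonzero components, and that $\lambda\cbar$ is not a joint eigenvalue. We need none of these assumptions.

One point of normalization needs care. The diagonal identity is printed in \cite{EGK24} as $ba=|\sigma(\Psi)|^2$, with no Jacobian. It has to be read as the identity of densities \eqref{e:diag}, and that is what we prove. Read as an identity of scalar functions, it contradicts the asymptotic formula for every choice of $\Psi$, already for a system on the flat torus; see Section \ref{s:torus}.

\subsubsection{Earlier work and sources of the method}
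The only earlier proof that we know is that of \cite{EGK24}. It starts from the homogeneous Darboux theorem and conjugates $\Pbar$ to $(D_{x_1},\dots,D_{x_n})$ by Fourier integral operators, solving an infinite sequence of systems of transport equations as in \cite{DH72,CdV79}. It then compares the two joint propagators, computes a smoothed spectral measure by stationary phase, and finishes with a multiparameter Tauberian argument. Joint propagators are also the main tool in the related upper bounds of Galkowski--Toth \cite{GT20}, Chabert \cite{Cha25} and Wu--Xiao \cite{WX26}.

Our ingredients are classical. The phase $S$ is the generating function used in \cite{EGK24}, and our WKB functions correspond to the leading part of the conjugating operator there. Replacing plane waves by phases adapted to the operator is an idea of H\"ormander \cite{Hor68}, and Lemma \ref{l:theta} is Kuranishi's change of variables; see \cite[\S2.1]{Hor71}. Lemma \ref{l:action} is the first term of a well-known expansion \cite{Hor65}, \cite[\S18]{Shu01}. For WKB quasimodes see \cite{Dui74,CdV77}. Lemma \ref{l:sup} is a form of Tacy's $L^\infty$ bound for joint quasimodes \cite{Tac19}. Comparing a spectral projector directly with an explicit approximate one is in the spirit of Tulovski\u{\i}--Shubin \cite{TS73}. What we add is the observation that these ingredients give the full kernel asymptotics, with the sharp remainder, through Proposition \ref{p:proj}.

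\subsection{Outline of the proof}
We solve $\pbar(x,\nabla_xS)=\eta$ and let $e_\eta$ be $J^{1/2}e^{iS(\cdot,\eta)}$ times a cutoff. These functions have two properties. First, the operator
\[
\Theta u=(2\pi)^{-n}\int(u,e_\eta)\,e_\eta\,d\eta
\]
is pseudodifferential, with principal symbol $1$ on $\Omega$ (Section \ref{s:phase}). Second, $e_\eta$ stays bounded under any fixed product of the operators $P_i-\eta_i$. Its expansion in joint eigenfunctions therefore decays rapidly away from $\lbar_j=\eta$ (Section \ref{s:quasi}).

By the second property, $\Pi_Ee_\eta$ is close to $\one_E(\eta)e_\eta$ unless $\eta$ is within bounded distance of $\partial E$. For $E=I(\lambda,\cbar)$ such $\eta$ fill a set of volume $\cO(\lambda^{n-1})$, and this is the remainder (Section \ref{s:final}). Since only localization at unit scale is required, the amplitude of $e_\eta$ does not have to satisfy any transport equation.

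\subsection{Notation and prerequisites}
\begin{itemize}
\item $(\cdot,\cdot)$ is the inner product of $L^2(M)$, linear in the first variable, and $\jb{t}=(1+|t|^2)^{1/2}$.
\smallskip
\item For $u\in C^\infty(M)$, $\eta\in\R^n$ and an integer $N\ge0$, we set
\begin{equation}\label{e:norm}
\|u\|_{\eta,N}^2=\sum_j\jb{\lbar_j-\eta}^{2N}|(u,\varphi_j)|^2=(L_\eta^Nu,u),\qquad L_\eta=1+\sum_{i=1}^n(P_i-\eta_i)^2 .
\end{equation}
\item We take for granted only the basic pseudodifferential calculus \cite[\S18.1]{Hor85}: principal symbols of products and commutators, reduction of an amplitude $c(x,y,\xi)$ to a symbol, elliptic parametrices, and Sobolev continuity. No result of \cite{EGK24} is used.
\end{itemize}

\section{Examples}
These examples illustrate the statement and are not used in the proof.

\subsection{Flat tori}\label{s:torus}
On $\R^n/(2\pi\Z)^n$ take $\Pbar=(tD_{x_1},\dots,tD_{x_n})$ with $t>0$. Then $S=x\cdot\eta/t$ and $J=t^{-n}$. Any $\Psi\in\Psi^0$ satisfies $\Psi e^{ik\cdot x}=(\sigma(\Psi)(x,k)+\cO(|k|^{-1}))e^{ik\cdot x}$. Summing over $tk\in I(\lambda,\cbar)$ gives
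\[
\Psi\Pi_{\lambda,\cbar}\Psi^*(x,x)=\frac{t^{-n}}{(2\pi)^n}\int_{I(\lambda,\cbar)}|\sigma(\Psi)(x,\eta)|^2\,d\eta+o(\lambda^n).
\]
If $\Psi$ is elliptic at some point over $x$, the integral is a positive multiple of $\lambda^n$. So for $t\ne1$ the Jacobian cannot be omitted.

Now let $n=t=1$. Define $\Psi e^{ikx}=\chi(x)(1+k^{-1})e^{ikx}$ for $k\ge1$ and $\Psi e^{ikx}=0$ otherwise, where $\chi$ is a bump function. The kernel on the diagonal is $(2\pi)^{-1}|\chi(x)|^2(\lambda+2\log\lambda+\cO(1))$. This is why part (c) requires $n\ge2$.

\subsection{Surfaces of revolution}
Let $g=ds^2+r(s)^2d\phi^2$ and $\Pbar=(\sqrt{-\Delta_g},D_\phi)$. Work away from the poles, in the region where the momentum dual to $s$ is positive. There
\[
S=\phi\,\eta_2+\int_{s_0}^s\sqrt{\eta_1^2-r(t)^{-2}\eta_2^2}\;dt,\qquad J=\frac{\eta_1}{\sqrt{r(s)^2\eta_1^2-\eta_2^2}} .
\]
Thus $J^{1/2}$ is the familiar WKB amplitude. It blows up at the turning points, where the fiber rank condition fails.

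\section{The Phase Function and the Microlocal Cutoff}\label{s:phase}

Choose coordinates centered at $x_0$ in which $dx$ is Lebesgue measure. To get them, start with any chart and replace $x_1$ by the integral of the density in the $x_1$ direction. Put $\eta_0=\pbar(x_0,\xi_0)\ne0$.

\begin{lem}\label{l:phase}
There are a ball $U$ centered at $x_0$, an open convex cone $V\subset\R^n\setminus0$ containing $\eta_0$, and a real $S\in C^\infty(U\times V)$, homogeneous of degree $1$ in $\eta$, such that:
\begin{enumerate}
\item[(i)] $\pbar(x,\nabla_xS(x,\eta))=\eta$, and $\kappa(x,\eta)=(x,\nabla_xS(x,\eta))$ is a diffeomorphism of $U\times V$ onto an open conic subset of $\tO$, with $\kappa(x_0,\eta_0)=(x_0,\xi_0)$;
\item[(ii)] $S(x,\eta)-S(y,\eta)=(x-y)\cdot\Xi(x,y,\eta)$, where
\[
\Xi(x,y,\eta)=\int_0^1\nabla_xS(y+t(x-y),\eta)\,dt,
\]
and for all $x,y\in U$ the map $\Xi(x,y,\cdot)$ is a diffeomorphism of $V$ onto an open cone in $\R^n\setminus0$.
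\end{enumerate}
\end{lem}

\begin{proof}
By the implicit function theorem, $\pbar(x,\xi)=\eta$ has a smooth solution $\xi(x,\eta)$ near $(x_0,\eta_0)$ with $\xi(x_0,\eta_0)=\xi_0$ and $(x,\xi(x,\eta))\in\tO$. Restrict it to $|\eta|=|\eta_0|$ and extend it by homogeneity to a set $U\times V$. Differentiating $\pbar(x,\xi(x,\eta))=\eta$ gives, for the Jacobian matrices, $\pbar_\xi\xi_\eta=\mathrm{Id}$ and $\pbar_x=-\pbar_\xi\xi_x$. Since the $P_i$ commute, the matrix of Poisson brackets $\{p_i,p_j\}$ vanishes:
\[
0=\pbar_\xi\pbar_x^{\,T}-\pbar_x\pbar_\xi^{\,T}=\pbar_\xi(\xi_x-\xi_x^T)\pbar_\xi^{\,T}.
\]
So $\xi_x$ is symmetric, and by the Poincar\'e lemma $S(x,\eta)=\int_0^1x\cdot\xi(tx,\eta)\,dt$ satisfies $\nabla_xS=\xi(x,\eta)$. The map $\kappa$ has the smooth left inverse $(x,\xi)\mapsto(x,\pbar(x,\xi))$, which proves (i).

The identity in (ii) is the fundamental theorem of calculus. Let $B=\xi_\eta(x_0,\eta_0)$. As $\xi_\eta$ is homogeneous of degree $0$, we can shrink $U$ and $V$ so that $\|B^{-1}\xi_\eta-\mathrm{Id}\|\le\frac12$ on $U\times V$. Averaging gives $\|B^{-1}\Xi_\eta-\mathrm{Id}\|\le\frac12$. Hence $\Xi_\eta$ is invertible, $\Xi=\Xi_\eta\eta\neq0$, and $\Xi(x,y,\cdot)$ is injective on the convex set $V$.
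\end{proof}

Fix a ball $\omega\ni x_0$ with $\overline\omega\subset U$ and an open cone $V_0\ni\eta_0$ with $\overline{V_0}\setminus0\subset V$. Set
\[
\Omega=\kappa(\omega\times V_0).
\]
Then $\pbar(\Omega)=V_0$, and Theorem \ref{thm:main}(a) holds with $J=|\det\partial_\eta\nabla_xS|$.

Choose a real $\chi\in C_c^\infty(U)$ equal to $1$ on $\omega$. Choose a real $\theta\in C^\infty(\R^n)$ that is supported in $V\cap\{|\eta|\ge\frac12\}$, homogeneous of degree $0$ for $|\eta|\ge1$, and equal to $1$ on $V_0\cap\{|\eta|\ge1\}$. For $\eta\in\R^n$ define $e_\eta\in C^\infty(M)$ by
\begin{equation}\label{e:wave}
e_\eta(x)=w(x,\eta)\,e^{iS(x,\eta)},\qquad w(x,\eta)=\chi(x)\theta(\eta)J(x,\eta)^{1/2},
\end{equation}
extended by zero outside $U\times V$, and put
\begin{equation}\label{e:theta}
\Theta u=\frac1{(2\pi)^n}\int_{\R^n}(u,e_\eta)\,e_\eta\,d\eta,\qquad u\in C^\infty(M).
\end{equation}
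On $\supp w$, $|\nabla_xS|$ is comparable to $|\eta|$. Integration by parts then shows that $(u,e_\eta)$ decays rapidly in $\eta$, so \eqref{e:theta} converges in $C^\infty(M)$.

\begin{lem}\label{l:theta}
The operator $\Theta$ belongs to $\Psi^0(M)$ and is microlocally supported in $\kappa(U\times V)$. Its principal symbol equals $1$ on $\Omega$.
\end{lem}

\begin{proof}
The kernel of $\Theta$ is the oscillatory integral
\[
\frac1{(2\pi)^n}\int e^{i(x-y)\cdot\Xi(x,y,\eta)}\,w(x,\eta)w(y,\eta)\,d\eta .
\]
By Lemma \ref{l:phase}(ii) we may substitute $\xi=\Xi(x,y,\eta)$. The phase becomes $(x-y)\cdot\xi$, and the amplitude becomes $w(x,\eta)w(y,\eta)/|\det\Xi_\eta|$. Extended by zero, this is a smooth function of $(x,y,\xi)$, compactly supported in $(x,y)$ and homogeneous of degree $0$ for large $\xi$. Thus $\Theta\in\Psi^0(M)$. For $x=y$ we have $(x,\xi)=\kappa(x,\eta)$ and $|\det\Xi_\eta|=J$, so the amplitude there is $\chi(x)^2\theta(\eta)^2$. The remaining claims follow.
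\end{proof}

\section{Joint Quasimodes}\label{s:quasi}

Consider families $u_\eta\in C^\infty(M)$ indexed by $\eta\in\supp\theta$. Call such a family \emph{negligible} if all its derivatives in $x$ are $\cO(|\eta|^{-N})$ for every $N$. Call it a \emph{wave of order $k$} if, up to a negligible family,
\[
u_\eta=v_\eta\,e^{iS(\cdot,\eta)},\qquad |\partial_x^\alpha v_\eta|\le C_\alpha|\eta|^k\ \text{ for all }\alpha,
\]
where the amplitudes $v_\eta$ are supported in a common compact subset of $U$. No regularity in $\eta$ is required. For example, $e_\eta$ is a wave of order $0$.

\begin{lem}\label{l:action}
Let $A\in\Psi^m(M)$, and let $u_\eta$ be a wave of order $0$ with amplitude $v_\eta$. Then
\[
Au_\eta-\sigma(A)(x,\nabla_xS)\,v_\eta\,e^{iS}
\]
is a wave of order $m-1$.
\end{lem}

\begin{proof}
Since $A$ preserves negligible families, we may assume $u_\eta=v_\eta e^{iS}$. Put $\tau=|\eta|$. On the common support of the $v_\eta$, $|\nabla_xS|$ is comparable to $\tau$, so integration by parts has two consequences.

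First, an operator with smooth kernel maps $u_\eta$ to a negligible family. We may therefore replace $A$ by $a(x,D)$, where $a$ is a full symbol of $A$ in our chart, cut off to have compact support in $x\in U$. Second, $\widehat{u_\eta}(\xi)=\cO((\tau+|\xi|)^{-N})$ for all $N$ when $\xi/\tau$ lies outside a fixed compact annulus in $\R^n\setminus0$. Let $\gamma\in C_c^\infty(\R^n\setminus0)$ equal $1$ on that annulus. With negligible error we may further replace $a(x,\xi)$ by
\[
a(x,\xi)\gamma(\xi/\tau)=:\tau^mq_\tau(x,\xi/\tau),
\]
and the family $q_\tau$ is bounded in $C_c^\infty(U\times\R^n)$.

After these replacements, the substitution $y=x+z$, $\xi=\Xi(x,y,\eta)+\zeta$ gives
\begin{align*}
e^{-iS(x,\eta)}Au_\eta(x)&=\frac{\tau^m}{(2\pi)^n}\iint e^{i(x-y)\cdot(\xi-\Xi(x,y,\eta))}\,q_\tau(x,\xi/\tau)\,v_\eta(y)\,dy\,d\xi\\
&=\frac{\tau^m}{(2\pi)^n}\int\widehat F(x,\zeta,\zeta/\tau)\,d\zeta ,
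\end{align*}
where $\widehat F$ is the Fourier transform in $z$ of
\[
F(x,z,\vartheta)=q_\tau\big(x,\Xi(x,x+z,\eta/\tau)+\vartheta\big)\,v_\eta(x+z).
\]
As $\eta$ varies, $F$ stays bounded in $C_c^\infty(U\times\R^{2n})$. By the mean value theorem in $\vartheta$,
\[
\big|\partial_x^\alpha\big(\widehat F(x,\zeta,\zeta/\tau)-\widehat F(x,\zeta,0)\big)\big|\le C_\alpha\tau^{-1}\jb{\zeta}^{-n-1}.
\]
Fourier inversion now yields $e^{-iS}Au_\eta=\tau^mF(x,0,0)+\cO(\tau^{m-1})$. Finally,
\[
\tau^mF(x,0,0)=a(x,\nabla_xS)\,v_\eta=\sigma(A)(x,\nabla_xS)\,v_\eta+\cO(\tau^{m-1}).
\]
Both error estimates hold with all $x$-derivatives, and both errors are supported in a fixed compact subset of $U$.
\end{proof}

\begin{prop}\label{p:quasi}
For every $N$ there is $C_N$ such that $\|e_\eta\|_{\eta,N}\le C_N$ for all $\eta\in\R^n$.
\end{prop}

\begin{proof}
We may assume $\eta\in\supp\theta$, since otherwise $e_\eta=0$. As $p_i(x,\nabla_xS)=\eta_i$, Lemma \ref{l:action} with $m=1$ shows that $P_i-\eta_i$ maps waves of order $0$ to waves of order $0$. Hence $L_\eta^Ne_\eta$ is a wave of order $0$, and in particular is uniformly bounded. Now use \eqref{e:norm}.
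\end{proof}

\section{The Joint Projector and proofs of Theorem \ref{thm:main} and Cor. \ref{cor:main}}\label{s:final}

Fix any $A\in\Psi^0(M)$ and put $T=A\Theta$. By \eqref{e:theta} and Lemma \ref{l:action},
\begin{equation}\label{e:T}
Tu=\frac1{(2\pi)^n}\int(u,e_\zeta)\,Ae_\zeta\,d\zeta,\qquad \sup_{\zeta\in\R^n}\|Ae_\zeta\|_{L^\infty}<\infty .
\end{equation}

\subsection{A pointwise bound}

\begin{lem}\label{l:sup}
There is $C$ such that $\|Tu\|_{L^\infty}\le C\|u\|_{\eta,n+1}$ for all $u\in C^\infty(M)$ and all $\eta\in\R^n$.
\end{lem}

\begin{proof}
For each $j$ we have $\jb{\zeta-\eta}\le2\jb{\lbar_j-\eta}\jb{\lbar_j-\zeta}$. Expand $(u,e_\zeta)$ in the basis $\{\varphi_j\}$. The Cauchy--Schwarz inequality and Proposition \ref{p:quasi} give
\[
\jb{\zeta-\eta}^{n+1}|(u,e_\zeta)|\le2^{n+1}\|u\|_{\eta,n+1}\|e_\zeta\|_{\zeta,n+1}\le C\|u\|_{\eta,n+1}.
\]
Insert this in \eqref{e:T} and integrate in $\zeta$.
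\end{proof}

\subsection{The sharp projector}
Let $\nu(X)$ be the least number of unit balls needed to cover a bounded set $X\subset\R^n$.

\begin{prop}\label{p:proj}
There is $C$ such that, for every nonempty bounded measurable $E\subset\R^n$ and all $x,y\in M$,
\[
\Big|T\Pi_ET^*(x,y)-\frac1{(2\pi)^n}\int_ETe_\eta(x)\,\overline{Ae_\eta(y)}\,d\eta\Big|\le C\,\nu(\partial E).
\]
\end{prop}

\begin{proof}
The kernel $T\Pi_ET^*(x,y)$ is the finite sum $\sum_{\lbar_j\in E}T\varphi_j(x)\overline{T\varphi_j(y)}$. Applying \eqref{e:T} to the second factor gives
\[
T\Pi_ET^*(x,y)=\frac1{(2\pi)^n}\int_{\R^n}(T\Pi_Ee_\eta)(x)\,\overline{Ae_\eta(y)}\,d\eta .
\]
The difference to be estimated is therefore at most $C\int\|Tr_\eta\|_{L^\infty}\,d\eta$, where
\[
r_\eta=\Pi_Ee_\eta-\one_E(\eta)e_\eta=\sum_j\big(\one_E(\lbar_j)-\one_E(\eta)\big)(e_\eta,\varphi_j)\,\varphi_j\in C^\infty(M).
\]
Let $\delta(\eta)=\dist(\eta,\partial E)$. If $\one_E(\lbar_j)\ne\one_E(\eta)$, the segment from $\eta$ to $\lbar_j$ meets $\partial E$, so $|\lbar_j-\eta|\ge\delta(\eta)$. By Lemma \ref{l:sup} and Proposition \ref{p:quasi},
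\[
\|Tr_\eta\|_{L^\infty}\le C\|r_\eta\|_{\eta,n+1}\le C\jb{\delta(\eta)}^{-n-1}\|e_\eta\|_{\eta,2n+2}\le C'\jb{\delta(\eta)}^{-n-1}.
\]
Cover $\partial E$ by $\nu(\partial E)$ unit balls with centers $z_k$. Then $\min_k|\eta-z_k|\le\delta(\eta)+1$, so $\jb{\delta(\eta)}^{-n-1}\le C\sum_k\jb{\eta-z_k}^{-n-1}$. Integrating in $\eta$ completes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Write $I=I(\lambda,\cbar)$ with $\lambda\ge1$. Each of the $2n$ faces of $I$ lies in an $(n-1)$-cube of side $2\lambda$, so $\nu(\partial I)\le C\lambda^{n-1}$. Proposition \ref{p:proj} gives, uniformly in $x,y,\cbar$,
\begin{equation}\label{e:almost}
T\Pi_IT^*(x,y)=\frac1{(2\pi)^n}\int_ITe_\eta(x)\,\overline{Ae_\eta(y)}\,d\eta+\cO(\lambda^{n-1}).
\end{equation}
It remains to choose $A$ and read off the integrand. Below, $x,y\in\omega$, and $\beta e^{iS}$ is understood to be $0$ for $\eta\notin V_0$.

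\medskip
\noindent\emph{The case $n\ge2$.} Let $\Psi\in\Psi^0(M)$ be microlocally supported in $\Omega$. By Lemma \ref{l:theta}, $\Theta$ has a microlocal parametrix $Q$ near the microlocal support of $\Psi$. Take $A=\Psi Q$. Then $R=\Psi-T$ is smoothing, and $\sigma(A)=\sigma(T)=\sigma(\Psi)$.

The projectors $\Pi_I$ commute with the positive elliptic operator $L_0$, so they are uniformly bounded on $H^{\pm2n}(M)$. Hence
\[
\Psi\Pi_I\Psi^*-T\Pi_IT^*=R\,\Pi_I\Psi^*+T\,\Pi_IR^*
\]
is uniformly bounded from $H^{-2n}(M)$ to $H^{2n}(M)$. By Sobolev embedding its kernel is $\cO(1)$.

The function $\sigma(\Psi)\circ\kappa$ vanishes outside $\omega\times V_0$, and on that set $w=J^{1/2}$ for $|\eta|\ge1$. So by Lemma \ref{l:action}, both $Te_\eta$ and $Ae_\eta$ equal $\beta e^{iS}+\cO(\jb{\eta}^{-1})$. Substituting in \eqref{e:almost} gives \eqref{e:main}, because
\[
\int_I\jb{\eta}^{-1}d\eta\le\int_{|\eta|\le\lambda}|\eta|^{-1}d\eta=C\lambda^{n-1}.
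\]
This proves (c). Choosing $\Psi$ elliptic at $(x_0,\xi_0)$ gives (b).

\medskip
\noindent\emph{The case $n=1$.} Here $\int_I\jb{\eta}^{-1}d\eta$ grows logarithmically, so we choose a cutoff for which that error is absent. Let $A$ be multiplication by $\chi_0\in C_c^\infty(\omega)$, where $\chi_0(x_0)=1$, and put $\Psi=T=\chi_0\Theta$. Now $V_0=V$ is a half-line. By Lemma \ref{l:theta}, $\Psi$ is microlocally supported in $\Omega$ and elliptic at $(x_0,\xi_0)$, and $\beta=\chi_0J^{1/2}$. Thus $Ae_\eta=\beta e^{iS}$ exactly for $|\eta|\ge1$.

By homogeneity $S(x,\eta)=s(x)\eta$, with $J=|s'|>0$. Define $h\in C_c^\infty(s(U))$ by $h\circ s=\chi^2$. Using $s$ as the variable of integration gives $(e_\eta,e_\zeta)=\theta(\eta)\theta(\zeta)\widehat h(\zeta-\eta)$, and so
\[
\Theta e_\eta(x)=e_\eta(x)\cdot\frac1{2\pi}\int\theta(\eta+t)^2\,\widehat h(t)\,e^{is(x)t}\,dt .
\]
If $\eta\in V$ and $|\eta|\ge2$, then $\theta(\eta+t)=1$ for $|t|\le|\eta|/2$. Since $\widehat h$ is a Schwartz function, the last factor is then $\chi(x)^2+\cO(|\eta|^{-2})$. It follows that $Te_\eta=\beta e^{iS}+\cO(\jb{\eta}^{-2})$ for all $\eta$. This error is integrable on $\R$, so \eqref{e:almost} gives \eqref{e:main}.

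\medskip
In both cases \eqref{e:diag} is immediate from the definitions of $\beta$ and $J$. \qed

\begin{rmk}
The proof used only that $I$ lies in the ball of radius $\lambda$ about $0$ and that $\nu(\partial I)=\cO(\lambda^{n-1})$. Theorem \ref{thm:main} therefore also holds with balls, or truncated cones with piecewise $C^1$ boundary, in place of boxes.
\end{rmk}

\subsection{Proof of Corollary \ref{cor:main}}
For $|x-y|\le c/\lambda$ and $\eta\in V_0$ with $|\eta|\le\lambda$, Taylor's formula gives
\[
S(x,\eta)-S(y,\eta)=(x-y)\cdot\nabla_xS(y,\eta)+\cO(\lambda^{-1}),\qquad \beta(x,\eta)=\beta(y,\eta)+\cO(\lambda^{-1}).
\]
The domain of integration in \eqref{e:main} has volume $\cO(\lambda^n)$, so these errors contribute $\cO(\lambda^{n-1})$. In the remaining integral substitute $\xi=\nabla_xS(y,\eta)$, using \eqref{e:diag} and the fact that $\sigma(\Psi)$ vanishes outside $\Omega$. \qed

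\end{document}
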